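# Veronese sections preserve interlacing: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiadis and Wagner proved that the Veronese sections of two interlacing polynomials form an interlacing sequence. Their proof uses the Hermite–Biehler theorem and the total positivity criterion for Hurwitz stability, each in both directions. We give a short proof that uses only the intermediate value theorem and continuity of roots. The idea is that moving a root of a polynomial to the right moves the roots of its sections to the right. We also obtain both halves of their theorem on matrices of power series from one regrouping of blocks. As a by-product, we answer their question on edgewise subdivisions.

## 1. The theorem and what is new

Fix an integer $r\ge1$. The *Veronese sections* of $f=\sum_{n\ge0}a_nx^n$ are

$$S_kf=\sum_{n\ge0}a_{k+rn}\,x^n\qquad(0\le k<r).$$

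They act entrywise on matrices of power series.

Let $P,Q$ be real-rooted polynomials with nonnegative coefficients. We say that $P$ *interlaces* $Q$, and write $P\prec Q$, if their roots $p_i$ and $q_i$ can be listed as

$$\cdots\le p_2\le q_2\le p_1\le q_1\le0 .$$

By convention, $0$ is real-rooted, and it interlaces and is interlaced by every such polynomial. A sequence is *pairwise interlacing* if each term interlaces every later term.

Let $A=\sum_{n\ge0}\alpha_nx^n$ be a $p\times q$ matrix of real formal power series, and put $\alpha_n=0$ for $n<0$. Let $\operatorname{Lace}(A)$ be the bi-infinite real matrix with the $p\times q$ block $\alpha_{v-u}$ in position $(u,v)\in\mathbb Z^2$. We call $A$ *fully interlacing* if all minors of $\operatorname{Lace}(A)$ are nonnegative.

The main result of Athanasiadis and Wagner [AW] has a polynomial form, which is the stated aim of their paper, and a matrix form. We prove both in full.

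**Theorem A** ([AW, Corollary 5.6(b)]). *If $P\prec Q$, then the sequence*

$$S_{r-1}P,\ S_{r-1}Q,\ \dots,\ S_1P,\ S_1Q,\ S_0P,\ S_0Q$$

*is pairwise interlacing. In particular, $S_kP\prec S_kQ$ for $0\le k<r$.*

**Theorem B** ([AW, Theorem 5.3]). *If $A$ is fully interlacing, then so are*

$$\begin{pmatrix}S_0A&S_1A&\cdots&S_{r-1}A\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}S_{r-1}A\\ \vdots\\ S_0A\end{pmatrix}.$$

In [AW], two power series are defined to interlace when their column is fully interlacing. So the power series statement [AW, Corollary 5.6(a)] is the case $p=2$, $q=1$ of Theorem B.

**Previous work.** The sections of a real-rooted polynomial with nonnegative coefficients are real-rooted [AESW], and Fisk showed that they are pairwise interlacing [Fi, Theorem 7.65]. This is the case $P=Q$ of Theorem A. Jochemko [Jo] and Zhang [Zh] proved related results on the sections of a single polynomial.

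The only proof of Theorem A that I know is the one in [AW]. It has four steps.

1. By the Hermite–Biehler theorem, $Q(x^2)+xP(x^2)$ is Hurwitz stable.
2. By the theorem of Asner and Kemperman [As, Ke], its infinite Hurwitz matrix has nonnegative minors.
3. Theorem B transfers this property to each pair of sections.
4. The converse of step 2 (see [HT, Dy]) and the converse of step 1 turn this back into a statement about roots.

The equivalence between interlacing and nonnegativity of Hurwitz minors is also treated in [An].

**What is new.**

- Section 2 proves Theorem A without any of these four steps, and without matrices or stability theory. It replaces interlacing, which is not transitive, by a transitive comparison of roots. The theorem then reduces to moving one root at a time (Proposition 2). This is the main simplification.
- Section 3 proves Theorem B. The proof in [AW] is already short, and I keep its idea of passing to submatrices. The gain here is smaller: one observation replaces the entrywise index computation and the separate argument for the second matrix.

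Sections 2 and 3 are independent of each other and use no result from the papers cited. Section 4 contains complements that are not needed for either theorem. One of them is an affirmative answer to [AW, Question 6.2], which to my knowledge is new.

**Borrowed ideas.** Lemma 1 is standard. Step 1 of Proposition 2 is an induction on linear factors of the kind used throughout [Fi]. The link between interlacing and monotonicity of roots is familiar from V. A. Markov's lemma for the derivative. The regrouping in Section 3 is the usual folding of a periodic matrix, as in [LP].

## 2. Proof of Theorem A

Let $\mathcal P$ be the set of nonzero real-rooted polynomials with nonnegative coefficients. These are the products $c\prod_i(x+a_i)$ with $c>0$ and all $a_i\ge0$.

For $F\in\mathcal P$, let $\rho_1(F)\ge\rho_2(F)\ge\cdots$ be its roots, with multiplicity, and put $\rho_i(F)=-\infty$ for $i>\deg F$. Write

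$$F\le G\quad\text{if}\quad\rho_i(F)\le\rho_i(G)\ \text{ for all } i .$$

This relation is transitive and ignores positive scalar factors. It says that each half-line $[t,\infty)$ contains at least as many roots of $G$ as of $F$. Hence it is unaffected by inserting or cancelling a common factor from $\mathcal P$.

On $\mathcal P$, the definition of interlacing reads

$$F\prec G\iff F\le G\le xF. \tag{1}$$

In particular,

$$F\le G\le H\le xF\ \Longrightarrow\ G\prec H, \tag{2}$$

because $H\le xF\le xG$.

**Lemma 1.** *If $F,G\in\mathcal P$, $F\prec G$ and $a\ge0$, then $aF+G\in\mathcal P$ and $F\le aF+G\le G$.*

*Proof.* We may assume that $a>0$ and, after cancelling, that $F$ and $G$ have no common root. Put $n=\deg G$, $f_i=\rho_i(F)$ and $g_i=\rho_i(G)$. Then

$$g_1>f_1>g_2>\dots>g_n>f_n\ge-\infty .$$

The polynomial $aF+G$ has degree $n$. Its sign is $(-1)^{i-1}$ at $g_i$ and $(-1)^i$ at $f_i$, where the sign at $-\infty$ means the limiting sign. So it has one root in each of the $n$ intervals $(f_i,g_i)$. ∎

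**Proposition 2.** *Let $T:\mathbb R[x]\to\mathbb R[x]$ be linear, with $T(x^rf)=x\,T(f)$ for all $f$. Suppose that every $T(x^j)$ lies in $\mathcal P$ and that*

$$T(1)\le T(x)\le T(x^2)\le\cdots .$$

*Then $T$ maps $\mathcal P$ into $\mathcal P$, and $P\le Q$ implies $T(P)\le T(Q)$.*

*Proof.* **Step 1: adding a root.** Call $R\in\mathcal P$ *good* if the polynomials $F_j=T(x^jR)$ lie in $\mathcal P$ and satisfy $F_0\le F_1\le\cdots$. Positive constants are good by hypothesis.

Let $R$ be good and let $a\ge0$. Since $F_j\le F_{j+1}\le F_{j+r}=xF_j$, we have $F_j\prec F_{j+1}$. By Lemma 1, the polynomials

$$G_j=T\big(x^j(x+a)R\big)=aF_j+F_{j+1}$$

lie in $\mathcal P$ and satisfy

$$F_0\le G_0\le F_1\le G_1\le\cdots. \tag{3}$$

Thus $(x+a)R$ is good. By induction on the degree, every element of $\mathcal P$ is good. In particular, $T(\mathcal P)\subseteq\mathcal P$.

**Step 2: moving a root.** Let $R\in\mathcal P$ and $b\ge a\ge0$, and keep the notation above. By (3) we have $F_0\le G_0\le F_r=xF_0$, so $F_0\prec G_0$. Hence, using Lemma 1 for the second inequality,

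$$T(R)=F_0\le G_0,\qquad T\big((x+b)R\big)=(b-a)F_0+G_0\le G_0 .$$

Recall that $G_0=T((x+a)R)$. So moving one root to the right, from $-\infty$ or from $-b$ to $-a$, can only increase the image under $T$.

If $P\le Q$, move $\rho_i(P)$ to $\rho_i(Q)$ for $i=1,\dots,\deg Q$ in turn. This changes $P$ into a positive multiple of $Q$. Transitivity gives $T(P)\le T(Q)$. ∎

**Proof of Theorem A.** We may assume that $P,Q\ne0$. Indeed, if exactly one of them is zero, it suffices to treat the other paired with itself, and if both are zero there is nothing to prove.

Sections can vanish, so we perturb $S_{r-1}$. For $\varepsilon>0$ put

$$T=S_{r-1}+\varepsilon\,(S_0+\dots+S_{r-2}).$$

Then $T(x^rf)=xT(f)$, and $T(x^j)$ is a positive multiple of $x^{\lfloor j/r\rfloor}$. So Proposition 2 applies. By (1),

$$P\le Q\le xP\le xQ\le\dots\le x^{r-1}P\le x^{r-1}Q\le x^rP .$$

Applying $T$ gives

$$T(P)\le T(Q)\le T(xP)\le T(xQ)\le\dots\le T(x^{r-1}Q)\le x\,T(P).$$

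By (2), the first $2r$ terms are pairwise interlacing. As $\varepsilon\to0$ they tend to the sequence in the theorem, because $S_{r-1}(x^jf)=S_{r-1-j}f$ for $0\le j<r$.

Interlacing passes to the limit. Suppose that polynomials $F_\varepsilon\in\mathcal P$ of bounded degree tend to $F\ne0$. By continuity of roots, $\deg F$ of their roots tend to those of $F$, and the rest tend to $-\infty$. So $F\in\mathcal P$ and $\rho_i(F_\varepsilon)\to\rho_i(F)$ for every $i$. The inequalities in (1) therefore persist between nonzero limits, and zero limits are covered by the convention. ∎

## 3. Proof of Theorem B

Group the block rows of $\operatorname{Lace}(A)$ into consecutive runs of $r$, and do the same with the block columns. The large block in position $(u,v)$ is then $\beta_{v-u}$, where

$$\beta_n=\big(\alpha_{rn+l-k}\big)_{0\le k,l<r},$$

and $\beta_n=0$ for $n<0$. Thus $B=\sum_{n\ge0}\beta_nx^n$ satisfies

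$$\operatorname{Lace}(B)=\operatorname{Lace}(A).$$

The two matrices in the theorem are the first block row ($k=0$) and the last block column ($l=r-1$) of $B$. Deleting rows or columns of $B$ only deletes rows or columns of $\operatorname{Lace}(B)$, so both are fully interlacing. ∎

This completes the proofs of both theorems.

## 4. Complements

### 4.1. Flips, products, and the two meanings of interlacing

Nothing in this subsection is new. It makes the remaining closure properties in [AW] self-contained. It also shows that Theorem B applies to polynomials that interlace in the sense of roots.

**Flips** ([AW, Theorem 4.1]). Let $\perp$ denote reflection in the reverse diagonal. Transpose $\operatorname{Lace}(A)$ and reverse the order of both its rows and its columns. This preserves the set of minors, and it puts the block $\alpha_{v-u}^\perp$ in position $(u,v)$. So $A^\perp$ is fully interlacing if and only if $A$ is.

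**Products** ([AW, Theorem 4.3]). If $C=\sum\gamma_nx^n$, the coefficient of $x^{v-u}$ in $AC$ is the finite sum $\sum_w\alpha_{w-u}\gamma_{v-w}$. Hence $\operatorname{Lace}(AC)=\operatorname{Lace}(A)\operatorname{Lace}(C)$. By the Cauchy–Binet formula, products of fully interlacing matrices are fully interlacing.

**Proposition 3.** *If $P\prec Q$ are polynomials, then the column $(P,Q)^\top$ is fully interlacing. Hence, by Theorem B, so is the column formed by the sequence in Theorem A.*

*Proof* (Routh's algorithm; compare [Ho]). For $a,b,c\ge0$, the matrices

$$(a+bx),\qquad \begin{pmatrix}a\\ b\end{pmatrix},\qquad E_c=\begin{pmatrix}0&1\\x&c\end{pmatrix}$$

are fully interlacing. Indeed, in their Lace matrices no nonzero entry lies strictly below and strictly to the left of another, so each minor is the product of its diagonal entries.

By the product rule, this settles the cases where $P$ or $Q$ is zero or both are constant. It also lets us cancel common factors. So assume that $P,Q\in\mathcal P$ are coprime and that $n=\deg Q\ge1$. We use induction on $\deg P+\deg Q$.

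We have $P(0)>0$, since otherwise $0$ would be a common root. Write $Q=cP+xR$ with $c=Q(0)/P(0)\ge0$, so that $\deg R<n$. For $1\le i\le n$, the polynomial $xR$ has the same sign as $Q$ at $p_i=\rho_i(P)\in[-\infty,0)$, namely $(-1)^i$.

Thus $R$ is positive at $p_1$ and has a root in each of the $n-1$ intervals $(p_{i+1},p_i)$. Hence $R\in\mathcal P$ and $R\prec P$. Since $(P,Q)^\top=E_c\,(R,P)^\top$, induction finishes the proof. ∎

### 4.2. Edgewise subdivisions

Consider a uniform triangulation of the $(n-1)$-simplex, with $f$-triangle $\mathcal F$ (see [At] for the definitions). Let $h_m$ be the $h$-polynomial of its restriction to an $(m-1)$-dimensional face, and let $b_m$ be that of its restriction to the boundary of the face. Put $\theta_m=h_m-b_m$. The triangle $\mathcal F$ has the *strong interlacing property* if:

1. $h_m$ is real-rooted for $2\le m<n$;
2. for $2\le m\le n$, either $\theta_m=0$, or $\theta_m\in\mathcal P$ has degree $m-1$ and $h_{m-1}\prec\theta_m$.

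Athanasiadis and Wagner showed that 2-fold edgewise subdivision preserves this property. They asked whether the $r$-fold subdivision does too [AW, Proposition 6.1 and Question 6.2].

**Corollary 4.** *For every $r\ge2$, the $r$-fold edgewise subdivision preserves the strong interlacing property.*

We use three known facts, which are also the inputs in [AW].

- The polynomials $h_m$ and $b_m$ have nonnegative coefficients and constant term $1$, and $\deg b_m=m-1$ [At, Section 2].
- The strong interlacing property implies $h_{m-1}\prec h_m$ for $2\le m\le n$ [At, Theorem 6.1(b)].
- Put $U=1+x+\dots+x^{r-1}$ and $T_d(f)=S_0(U^df)$. After subdivision, $h_m$ and $b_m$ become $h_m'=T_m(h_m)$ and $b_m'=T_{m-1}(b_m)$ [At, Equation (9)].

*Proof.* Repeated use of (2) and Lemma 1 shows that

$$F\le G_1\le\dots\le G_k\le xF\ \Longrightarrow\ G_1\le G_1+\dots+G_k\le G_k, \tag{4}$$

with the sum lying in $\mathcal P$.

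We first check that every $T_d$ with $d\ge1$ satisfies the hypotheses of Proposition 2 (compare [Fi, Example 3.76]). Clearly $T_d(x^rf)=xT_d(f)$. The case $d=1$ holds because $T_1(x^j)=x^{\lceil j/r\rceil}$.

Suppose that the $F_j=T_d(x^j)$ form an increasing chain in $\mathcal P$, and put $M=F_{j+1}+\dots+F_{j+r-1}$. By (4) and (2), $F_j\prec M\prec F_{j+r}$. Lemma 1 now gives the induction step:

$$T_{d+1}(x^j)=F_j+M\le M\le M+F_{j+r}=T_{d+1}(x^{j+1}).$$

By Proposition 2, $h_m'\in\mathcal P$, which gives condition 1.

For condition 2, fix $2\le m\le n$ and put $T=T_{m-1}$. Then $h_{m-1}'=T(h_{m-1})$ and

$$\theta_m'=T(Uh_m-b_m)=T(\theta_m)+T(xh_m)+\dots+T(x^{r-1}h_m).$$

Omitting $\theta_m$ if it is zero, (1) gives the chain

$$h_{m-1}\le\theta_m\le xh_{m-1}\le xh_m\le\dots\le x^{r-1}h_m\le x^rh_{m-1}.$$

Apply $T$ and then (4). This gives $\theta'_m\in\mathcal P$ and $h_{m-1}'\le\theta_m'\le xh_{m-1}'$. That is, $h_{m-1}'\prec\theta_m'$.

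It remains to find the degree. The polynomial $h_m=\theta_m+b_m$ has degree $m-1$. So $Uh_m-b_m=\theta_m+(U-1)h_m$ has nonnegative coefficients and degree $m+r-2$. Since $\deg T(x^j)=\lfloor (j+(m-1)(r-1))/r\rfloor$, we obtain $\deg\theta_m'=\lfloor(mr-1)/r\rfloor=m-1$. ∎
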